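\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\hh{\mathfrak h}
\def\JJ{\mathcal J}
\def\RR{\mathcal R}
\def\HH{\mathcal H}
\def\PP{\mathcal P}
\def\DD{\mathcal D}
\def\Op{\operatorname{Op}}
\def\Tr{\operatorname{Tr}}
\def\supp{\operatorname{supp}}
\def\Im{\operatorname{Im}}
\def\pv{\operatorname{p.v.}\!}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Quantum Zeno dynamics beyond the first collision]{The semiclassical limit of quantum Zeno dynamics beyond the first collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the semiclassical limit of the dynamics generated by $PQP$. Here $Q$ is a pseudodifferential operator in any dimension, and $P$ is a sharp spectral projection of an operator $H$ whose classical flow at the threshold is aperiodic or periodic. At every fixed time, and in the mean over the initial coherent state, the propagator is a sum over branching trajectories. A trajectory that reaches the boundary of the classically allowed region jumps along an orbit of $H$, with an amplitude that we compute in closed form. If branches do not recombine, observables evolve by an explicit Markov process. In dimension at least two this holds after an arbitrarily small perturbation of $Q$, and it yields a quantum ergodicity theorem for $PQP$. For the truncated momentum of cavity quantum electrodynamics, the limit is the flow on a sphere predicted by Cunden, Facchi and Ligab\`o.
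\end{abstract}

\maketitle

\section{Introduction}

A quantum system that is repeatedly tested for membership of a subspace is prevented from leaving it~\cite{MS}. If $P$ projects onto the subspace and $Q$ is the Hamiltonian, infinitely frequent tests produce the \emph{quantum Zeno dynamics} generated by $PQP$~\cite{FL}. In the cavity experiment proposed by Raimond \emph{et al.}~\cite{R}, $P$ selects the states with fewer than $N$ photons and $Q$ displaces the field. A wave packet then crosses a disk in phase space, disappears at the edge, and reappears on the opposite side.

Cunden, Facchi and Ligab\`o~\cite{CFL} proved that the Weyl symbol of this generator has a discontinuous semiclassical limit. That limit has no Hamiltonian flow, and they argued formally that the dynamics becomes a motion on a sphere. For another choice of $Q$, Hern\'andez-Due\~nas and Uribe~\cite{HU} found numerically that the packet splits in two at the edge. This paper answers the following question: \emph{What happens to a wave packet at the boundary of the classically allowed region, and which dynamics replaces Hamilton's equations as $\hbar\to0$?}

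Let $H$ and $Q$ be the Weyl quantisations on $L^2(\R^d)$ of real symbols in $S(1)$ (bounded with all derivatives) that have expansions in powers of $\hbar$. Denote their principal symbols by $\hh$ and $q$, and the corresponding Hamiltonian flows by $\phi_s$ and $\Phi_t$. Fix a regular value $\mu<\liminf_{|w|\to\infty}\hh(w)$ and a threshold $\mu_\hbar=\mu+O(\hbar)$. Set
\begin{gather*}
\Lambda=(H-\mu_\hbar)/\hbar,\qquad P=\chi_{(-\infty,0)}(\Lambda),\qquad Z=PQP,\\
U(t)=Pe^{-itZ/\hbar},\qquad U_0(t)=e^{-itQ/\hbar}.
\end{gather*}
The classically allowed region is $D=\{\hh<\mu\}\neq\emptyset$. Its boundary $\Sigma$ carries the Liouville measure $L$, normalised by $dw=dL\,d\hh$. We always assume one of the following.
\begin{itemize}
\item[(A)] The periodic orbits of $\phi$ fill a null subset of $\Sigma$.
\item[(P)] Almost every orbit in $\Sigma$ has the same least period $\tau$, and as $\hbar\to0$ the eigenvalues of $\Lambda$ accumulate only on $\frac{2\pi}{\tau}(\Z+\frac12)$.
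\end{itemize}
Condition (P) places the threshold halfway between two clusters of eigenvalues. It holds for the model of~\cite{CFL}, with $\tau=2\pi$. Nothing is assumed about the position of $\Phi$ relative to $\Sigma$.

Confining Schr\"odinger operators with potentials of symbol type, and polynomial observables $Q$, are included. By the functional calculus~\cite{DS}, one may replace $H$ by a bounded function of $H$ and $Q$ by $\omega(H)Q\omega(H)$, with $\omega$ a cutoff, without changing $P$ or $Z$.

\subsection{Jumps and their amplitudes}
Let $v=\frac{d}{dt}\hh\circ\Phi_t|_{t=0}$. The flow $\Phi$ leaves $D$ through $\Sigma_+=\Sigma\cap\{v>0\}$ and enters through $\Sigma_-=\Sigma\cap\{v<0\}$. The flux measure is $d\nu=|v|\,dL$. A \emph{jump} is a pair $(z,s)$ such that
$$
z\in\Sigma_+,\qquad \phi_sz\in\Sigma_-,\qquad q(\phi_sz)=q(z).
$$
In case (P) we also require $0<s<\tau$. Jumps form a manifold $\JJ$, which we equip with the measure $\int_{\Sigma_+}\sum_s(\,\cdot\,)\,d\nu(z)$. Put $\Delta(s)=s$ in case (A), and $\Delta(s)=\frac\tau\pi\sin\frac{\pi s}\tau$ in case (P). The \emph{amplitude} of a jump is
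\be\label{eq:S}
S(z,s)=\frac{|s|}{i\Delta(s)}\exp\Big(-\frac12\int_{\{\kappa g<0\}}|\kappa|\,dr+\frac1{2\pi i}\pv\int_\R\kappa\log|g|\,dr\Big),
\ee
where
$$
g(r)=q(\phi_rz)-q(z),\qquad \kappa(r)=\frac{s}{r(r-s)}.
$$

A \emph{broken trajectory} follows $\Phi$ inside $D$. On reaching $z\in\Sigma_+$ it makes a jump $(z,s)$, which takes no time, and continues from $\phi_sz$. Let $\Gamma_t(w)$ be the countable set of broken trajectories of duration $t$ that start at $w\in D$, make finitely many jumps and end in $D$. For a function $\sigma$ on $\JJ$, let $\sigma(\gamma)$ be the product of its values over the jumps of $\gamma$.

The amplitude $S$ depends on a whole orbit of $\phi$ and need not be smooth, so we regularise it. Fix an orbit $r\mapsto\phi_rz$ and a level of $q$. Then $\sigma$ defines a matrix $[\sigma(\phi_rz,r'-r)]$, with columns indexed by the exit times $r$ and rows by the entry times $r'$ at this level. In case (P) we take $r,r'\in[0,\tau)$ and set $\sigma(z,s-\tau)=-\sigma(z,s)$. We call $\sigma$ \emph{admissible} if $\sigma\in C_c^\infty(\JJ)$ and almost all these matrices are contractions.

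\begin{prop}\label{prop:classical}
\textup{(i)} Formula \eqref{eq:S} defines $S\neq0$ almost everywhere. For almost every $z\in\Sigma_+$ we have $\sum_s|S(z,s)|^2=1$.

\textup{(ii)} Jumping with probabilities $|S|^2$ defines a Markov process on $D$, for all times and almost all initial points. It preserves Lebesgue measure, and its semigroup is
$$
\PP_ta(w)=\sum_{\gamma\in\Gamma_t(w)}|S(\gamma)|^2a(\gamma(t)).
$$

\textup{(iii)} $S$ is a limit in $L^2(\JJ)$ of admissible functions.
\end{prop}

\subsection{Semiclassical limit of the propagator}
Let $\varphi_w$ be the standard Gaussian coherent state at $w\in\R^{2d}$. We quantise a jump $j=(z,s)$ by
\be\label{eq:Fj}
F_j=\frac{|v(z)v(\phi_sz)|^{\frac12}}{2\pi\hbar}\iint\beta(t)\beta(r)\,U_0(-t)e^{-i(s+r)\Lambda}\Op\big(b(\cdot-z)\big)U_0(t)\,dt\,dr.
\ee
Here $\beta$ and $b$ are smooth cutoffs equal to $1$ near the origin, with supports small enough for the compact set of jumps in use. If $\gamma\in\Gamma_t(w)$ has jumps $j_1,\dots,j_n$ and flight times $t_0,\dots,t_n$, put
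$$
\varphi_\gamma=U_0(t_n)F_{j_n}\cdots U_0(t_1)F_{j_1}U_0(t_0)\varphi_w.
$$
By Lemma~\ref{lem:F} below, $\varphi_\gamma$ is concentrated at $\gamma(t)$, its norm tends to $1$, and up to $o(1)$ it is independent of the cutoffs. Our main result is the following.

\begin{thm}[Sum over broken trajectories]\label{thm:main}
For every $t>0$ and every admissible $\sigma$,
$$
\limsup_{\hbar\to0}\int_D\Big\|U(t)\varphi_w-\sum_{\gamma\in\Gamma_t(w)}\sigma(\gamma)\varphi_\gamma\Big\|^2dw\le2t\,\nu(\Sigma_+)^{\frac12}\,\|\sigma-S\|_{L^2(\JJ)}.
$$
The sum has boundedly many nonzero terms.
\end{thm}

\begin{rem}
By Proposition~\ref{prop:classical}(iii), the right side can be made arbitrarily small. The theorem therefore determines $U(t)$, phases included, in the normalised Hilbert--Schmidt norm, that is, in the $L^2$ norm of its Weyl symbol. We do not claim a rate in $\hbar$, or convergence for each individual $w$.
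\end{rem}

\subsection{Semiclassical limit of observables}
Let $D^t$ be the set of $w\in D$ for which the trajectories in $\Gamma_t(w)$ have distinct endpoints. We say that there is \emph{no recombination} if $D^t$ has full measure in $D$ for every $t>0$.

\begin{thm}[Egorov theorem]\label{thm:egorov}
Let $a\in S(1)$, $t>0$ and $A(t)=U(t)^*\Op(a)U(t)$. Then
$$
\lim_{\hbar\to0}\int_{D^t}\big|\langle\varphi_w,A(t)\varphi_w\rangle-\PP_ta(w)\big|\,dw=0.
$$
If there is no recombination, the Weyl symbol of $A(t)$ converges to $\chi_D\PP_ta$ weakly in $L^2(\R^{2d})$.
\end{thm}

\begin{cor}\label{cor}
Let $d=1$, let $P$ project onto the first $N$ levels of $\frac12(\hat p^2+\hat x^2)$, and let $\hbar N=\mu$.

\textup{(i)} For $Q=\hat p$, the Weyl symbol of $A(t)$ converges in the norm of $L^2$ to $\chi_D\,a\circ\Psi_t$. Here $\Psi_t(x,p)=(x+t,p)$, with the two ends of each horizontal chord of $D$ identified.

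\textup{(ii)} For $Q=\alpha_1\hat x^2+\alpha_2\hat p^2$ with $\alpha_1\ne\alpha_2$, the jumps from an exit point $(x,p)$ lead to $(-x,p)$ with probability $p^2/2\mu$, and to $(x,-p)$ with probability $x^2/2\mu$.
\end{cor}

Part (i) is the motion on the sphere predicted in~\cite{CFL}. Part (ii) gives the weights of a splitting of the kind seen in~\cite{HU}.

\begin{rem}
Recombination does destroy the Markov property. Take $Q=\hat p^2$ in (ii) and put $c=p^2/2\mu$. The two histories that reverse the momentum exactly once in two jumps end at the same point. Parity commutes with $H$ and $Q$, so they have the same amplitude and, up to $o(1)$, the same packet. Theorem~\ref{thm:main} gives them joint weight $4c(1-c)$, whereas the Markov process gives $2c(1-c)$.
\end{rem}

\subsection{Spectral analysis of the Zeno Hamiltonian}
Let $\psi_1,\dots,\psi_N$ be any orthonormal eigenbasis of $Z$ on $\operatorname{Ran}P$, with eigenvalues $E_1,\dots,E_N$. Define
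$$
\bar a(E)=\int_Da\,\delta(q-E)\,dw\Big/\int_D\delta(q-E)\,dw
$$
when $E\in q(D)$ is a regular value of $q|_{\overline D}$ and of $q|_\Sigma$. Set $\bar a(E)=0$ otherwise.

\begin{thm}[Generic Markov limit and quantum ergodicity]\label{thm:qe}
Let $d\ge2$.

\textup{(i)} Every $C^\infty$ neighbourhood of zero contains a real function $\tilde q$, supported in $\overline D$, such that $q+\tilde q$ has no recombination.

\textup{(ii)} Suppose that there is no recombination, that almost every trajectory of $\Phi$ leaves $D$, and that $\phi$ is ergodic on $\Sigma$. Then, for all $a\in S(1)$,
$$
\lim_{\hbar\to0}\frac1N\sum_{j=1}^N\big|\langle\psi_j,\Op(a)\psi_j\rangle-\bar a(E_j)\big|^2=0.
$$
\end{thm}

\begin{rem}
Ergodicity is required of the measured observable, not of the Hamiltonian $Q$. For instance, let $\hh$ be one of Katok's ergodic perturbations of a harmonic oscillator~\cite{K}. Then the conclusion of (ii) holds for suitable, arbitrarily small perturbations of $Q=\hat p_1$.
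\end{rem}

\subsection{Proof strategy and relations to other works}
The proof of Theorem~\ref{thm:main} rests on three facts.
\begin{enumerate}
\item Consider states spread along one orbit of $\phi$, with $H$ within $O(\hbar)$ of the threshold. On such states $Z$ acts as a Wiener--Hopf operator, whose scattering matrix is \eqref{eq:S}.
\item These states cross the boundary in a time $O(\hbar)$. Hence we never need to control $\phi_s$ for times that grow as $\hbar\to0$.
\item Their free evolutions resolve the identity near $\Sigma_+$. The resulting error in a time step $\delta$ is proportional to $\delta$ in trace norm, so it can be summed over the steps. This also disposes of nearly tangential trajectories.
\end{enumerate}

The convergence theorems of~\cite{CFL} and of its sequel~\cite{CLS} concern the symbol of $Z$. The closest dynamical result is that of~\cite{HU}. It describes the propagator for Zoll-type domains when $\Phi$ preserves the domain, so that no collision occurs. Toeplitz operators along the boundary orbits are implicit in the symbol calculus of that paper. To our knowledge, no earlier theorem describes the dynamics after a transversal collision.

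Several ingredients come from elsewhere. The resolvent formula in Appendix~\ref{app} is the Wiener--Hopf factorisation behind Rosenblum's spectral theory of Toeplitz operators~\cite{Ro}. Sobolev and Yafaev developed that theory further, including scattering for discontinuous symbols~\cite{SY1,SY2}. Our sum rule uses the partial fractions familiar from Kerov's interlacing measures~\cite{Ke}. Lemma~\ref{lem:profile} is close to the pointwise trace formula of Paul and Uribe~\cite{PU}. The role of recombination, and quantum ergodicity for a probabilistic classical dynamics, appear in the work of Jakobson, Safarov and Strohmaier on ray splitting~\cite{JSS}. There the branching is local in position space, while here its amplitude depends on an entire boundary orbit.

\subsection{Outline of the paper}
Section~\ref{sec:not} fixes notation. Section~\ref{sec:scal} identifies the scaling limit at the boundary. Section~\ref{sec:proofs} proves the results stated above. Appendix~\ref{app} computes the scattering matrix of the limiting operator.

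\section{Notation, preliminaries, packets and kernels}\label{sec:not}

Unless stated otherwise, limits refer to $\hbar\to0$ and bounds are uniform in $\hbar$. Inner products are antilinear in the first argument. We use the standard semiclassical calculus~\cite{DS,GS,Zw}: Egorov's theorem, the functional calculus, Weyl's law, and Fourier integral operators (FIOs). Pseudodifferential operators have symbols in $S(1)$, a class preserved by commutation with $\Lambda$.

A \emph{packet at $w$} is a bounded family $\psi$ such that $(\Op(a)-a(w))\psi\to0$ for all $a\in S(1)$. Let $F$ be a compactly microlocalised FIO of order zero, associated with a local canonical transformation. Then $F$ is bounded, and it maps packets at $w$ to packets at the image of $w$. Moreover $F^*F$ is pseudodifferential, and $F\psi\to0$ if the principal symbol of $F$ vanishes over $w$.

We use the norms
$$
\|X\|_1=(2\pi\hbar)^d\Tr|X|,\qquad \|X\|_2^2=(2\pi\hbar)^d\Tr X^*X=\int\|X\varphi_w\|^2dw,
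$$
and write $X\simeq Y$ if $\|X-Y\|_2\to0$. For a bounded open set $B$, let
$$
T_B=(2\pi\hbar)^{-d}\int_B|\varphi_w\rangle\langle\varphi_w|\,dw,\qquad P_B=\chi_{[1/2,1]}(T_B).
$$
We have $P_B\le2T_B$ and $1-P_B\le2(1-T_B)$. Since $\langle\varphi_w,T_B\varphi_w\rangle$ is a Gaussian mollification of $\chi_B$, it follows that
\be\label{eq:PB}
\int\|(P_B-\chi_B(w))\varphi_w\|^2dw\to0.
\ee
Up to $o(1)$, $P_B$ fixes packets in $B$ and annihilates packets outside $\overline B$. By Weyl's law and the functional calculus, $P$ has the same properties with $B=D$.

The map $(z,t)\mapsto\Phi_{-t}z$ on $\Sigma\times\R$ pulls $dw$ back to $d\nu\,dt$. By Sard's theorem, almost every trajectory of $\Phi$ is never tangent to $\Sigma$. A \emph{chord} is an arc of $\Phi$ in $D$ going from $\Sigma_-$ to $\Sigma_+$. As $|D|<\infty$, the chords define a $\nu$-preserving bijection from $\Sigma_-$ to $\Sigma_+$, up to null sets.

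A \emph{slide} is a pair $(z,s)$ with $z,\phi_sz\in\Sigma_+\cup\Sigma_-$ and $q(\phi_sz)=q(z)$. The slides form a manifold $\RR\supset\JJ$. In a flow box for $\phi$ with transversal coordinate $\xi$ and $dL=d\xi\,ds$, we have $d\nu=d\xi\,|dq|$. Hence $\RR$ is a countable union of graphs of $\nu$-preserving local diffeomorphisms.

For $z\in\Sigma$ put $f(r)=f_z(r)=q(\phi_rz)$. Then $f'(r)=-v(\phi_rz)$, so $f'<0$ at exit times. Call $z$ \emph{typical} if it has two properties:
\begin{itemize}
\item its orbit is aperiodic in case (A), or has least period $\tau$ in case (P);
\item its forward orbit visits, with positive frequency, every open set that the orbit meets.
\end{itemize}
Almost every $z$ is typical, by Birkhoff's theorem. Call a level $E$ \emph{good} if it is a regular value of $f$ and $\int|\log|f-E||\,(1+r^2)^{-1}dr<\infty$. By Sard and Fubini almost every $E$ is good. Hence $q(z)$ is good for $\nu$-almost every $z$.

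In case (A) let $\HH=L^2(\R)$. In case (P) let $\HH$ be the space of functions with $u(r+\tau)=-u(r)$, normed by $L^2(0,\tau)$. In that case $u\in C_c^\infty(\R)$ stands in $\HH$ for $\sum_n(-1)^nu(\cdot+n\tau)$. Let $\Pi$ be the projection of $\HH$ onto negative frequencies. Off the diagonal its kernel is $1/(2\pi i\Delta(r'-r))$.

A function $k$ on $\RR$ acts on $\HH$ by
\be\label{eq:kz}
(k_zu)(r')=\sum_{r:\,f(r)=f(r')}k(\phi_rz,r'-r)\,\Big|\frac{f'(r')}{f'(r)}\Big|^{\frac12}u(r).
\ee
Functions on $\JJ$ are extended by zero. In the variable $E=f(r)$, the operator $\sigma_z$ is the direct integral of the matrices defined in the Introduction. So if $\sigma$ is admissible, $\sigma_z$ is a contraction for almost every $z$.

\section{Scaling limits}\label{sec:scal}

Fix a typical $z$, a number $y\in\R$, and points $w=w_\hbar\to z$ with $\hh(w)=\mu+\sqrt\hbar\,y$. Put
\be\label{eq:c}
c=c(z,y)=\int e^{-i\rho y-\rho^2|\nabla\hh(z)|^2/4}d\rho>0,\qquad\text{so that}\quad\int c\,dy=2\pi.
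\ee
For $u\in C_c^\infty(\R)$, with $\hat u(n)=\int u(s)e^{-ins}ds$, define the \emph{boundary state}
$$
Ju=c^{-\frac12}\hbar^{-\frac14}\int u(s)e^{-is\Lambda}\varphi_w\,ds=c^{-\frac12}\hbar^{-\frac14}\hat u(\Lambda)\varphi_w.
$$
It is microlocalised on $\{\phi_sz:s\in\supp u\}$, and $\Lambda Ju=J(-iu')$. We say that a family $\psi$ has \emph{profile} $u\in\HH$, and write $\psi\rightsquigarrow u$, if $\|\psi-J\tilde u\|\to\|u-\tilde u\|$ for all $\tilde u\in C_c^\infty(\R)$. Let $W=\Pi f\Pi$.

\begin{lem}\label{lem:profile}
We have $Ju\rightsquigarrow u$. If $\psi\rightsquigarrow u$, then for fixed $s$ and $T$,
\begin{gather*}
\Op(a)\psi\rightsquigarrow a(\phi_{\cdot}z)u,\qquad e^{-is\Lambda}\psi\rightsquigarrow u(\cdot-s),\qquad P\psi\rightsquigarrow\Pi u,\\
e^{-iTQ}\psi\rightsquigarrow e^{-iTf}u,\qquad e^{-iTZ}\psi\rightsquigarrow e^{-iTW}u.
\end{gather*}
\end{lem}

\begin{proof}
Let $B$ range over a bounded set of pseudodifferential operators, and let $r$ be bounded. For real $a$, Egorov's theorem gives
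$$
\|(\Op(a)-a(w))^2\varphi_w\|+\|(\Op(a)-a(\phi_rw))^2e^{-ir\Lambda}B\varphi_w\|=O(\hbar).
$$
Taking cut-off coordinate functions for $a$ and using the spectral theorem, we get
\be\label{eq:overlap}
|\langle\varphi_w,e^{-ir\Lambda}B\varphi_w\rangle|\le C(1+r^2/\hbar)^{-1}
\ee
whenever $|\phi_rw-w|\ge|r|/C$. This covers any bounded range of $r$ in case (A), and $|r|\le2\tau/3$ in case (P).

After translation to $w$ and dilation by $\sqrt\hbar$, the operator $\sqrt\hbar\Lambda$ converges on Schwartz functions to $y$ plus the quantisation of the linear form $d\hh(z)$. Hence $\langle\varphi_w,e^{-i\rho\sqrt\hbar\Lambda}\varphi_w\rangle$ converges to the integrand in \eqref{eq:c}. Write $\langle J\tilde u,\Op(a)Ju\rangle$ as a double integral in $(\tilde s,s)$, and set $s-\tilde s=\sqrt\hbar\rho$. Dominated convergence gives
\be\label{eq:gram}
\langle J\tilde u,\Op(a)Ju\rangle\to\langle\tilde u,a(\phi_\cdot z)u\rangle_\HH,
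\ee
provided in case (P) that $|s-\tilde s|\le2\tau/3$ on the supports.

Let $m_\hbar$ be the spectral measure of $\Lambda$ in the state $\varphi_w$, divided by $c\sqrt\hbar$. Then $\|Ju\|^2=\int|\hat u|^2dm_\hbar$. Applying \eqref{eq:overlap} to $e^{ins}u$, with $u$ of short support, shows that $m_\hbar([n,n+1])\le C$ uniformly in $n$.

In case (P), every vague limit of $m_\hbar$ is carried by $\frac{2\pi}\tau(\Z+\frac12)$. Therefore $J(u+u(\cdot-\tau))\to0$. Splitting $u$ and $\tilde u$ into short pieces and translating them removes the proviso in \eqref{eq:gram}.

By \eqref{eq:gram}, $m_\hbar$ converges vaguely to the Plancherel measure of $\HH$, which has no atom at $0$. Hence
$$
\|PJu-J\tilde u\|^2=\int|\chi_{(-\infty,0)}\hat u-\hat{\tilde u}|^2dm_\hbar\to\|\Pi u-\tilde u\|^2.
$$
The claim for $\Op(a)Ju$ follows from \eqref{eq:gram} applied to $a$ and $|a|^2$, and $e^{-is\Lambda}Ju=J(u(\cdot-s))$ exactly. These operators are bounded, so the claims extend to all $\psi$ by density. The last two follow by summing the exponential series.
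\end{proof}

Inner products of families with profiles converge to the inner products of the profiles. Profiles pass to limits that are uniform in $\hbar$. They also pass to integrals with an integrable bound, as one sees by expanding the squared norm.

The next proposition is proved in Appendix~\ref{app}.

\begin{prop}[Scattering for $W$]\label{prop:model}
Let $z$ be typical. At every good level, \eqref{eq:S} converges, and the rows and columns of the matrix defined by $S$ are unit vectors. The strong limits
$$
\Omega_{\rm in}=\lim_{T\to+\infty}e^{-iTW}\Pi e^{iTf},\qquad\Omega_{\rm out}=\lim_{T\to+\infty}e^{iTW}\Pi e^{-iTf}
$$
exist and are isometric on functions supported in $\{f'<0\}$ and $\{f'>0\}$, respectively. Moreover $\Omega_{\rm in}=\Omega_{\rm out}S_z$.
\end{prop}

\section{Proofs}\label{sec:proofs}

Fix a compact set $K\subset\Sigma_+\cup\Sigma_-$, and write $K_\pm=K\cap\Sigma_\pm$. Choose $c_0,\delta_0>0$ such that $\pm v\circ\Phi_t\ge3c_0$ on $K_\pm$ for $|t|\le2\delta_0$. Then $(z,t)\mapsto\Phi_{-t}z$ is injective on $K\times[-\delta_0,\delta_0]$. We call $(z,t)$ \emph{collar coordinates}. Let $\DD_z^\pm$ be the space of $u\in C_c^\infty(\R)$ supported in $\{s:\phi_sz\in K_\pm\}$.

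\subsection{Asymptotics of one collision}

\begin{lem}\label{lem:prop}
If $u\in\DD_z^\pm$ and $1\le|T|\le2\delta_0/\hbar$, then
$$
\|\chi_{(-\infty,c_0]}(\pm\Lambda/T)\,e^{-iTQ}Ju\|\le CT^{-2}.
$$
\end{lem}

\begin{proof}
We treat the upper sign, the other being identical. Put $\psi=Ju$, and write
$$
Y=T^{-1}e^{iTQ}\Lambda e^{-iTQ}=\Lambda/T+Y_0.
$$
By Egorov's theorem, the operators $Y_0$ form a bounded pseudodifferential family. The principal symbol of $Y_0$ is the mean of $v\circ\Phi_t$ between $t=0$ and $t=\hbar T$, so it is at least $3c_0$ on $K_+$.

Let $Y_1=i[\Lambda,Y_0]$. We have $\|\Lambda^2e^{irY_0}\psi\|\le C(1+r^2)$ and $e^{-irY_0}\Lambda e^{irY_0}=\Lambda+rY_1+O(\hbar r^2)$. Since $\hbar\le C/|T|$, two iterations of Duhamel's formula give
$$
e^{irY}\psi=e^{irY_0}\Big(1+\frac{ir}T\Lambda+\frac{ir^2}{2T}Y_1\Big)\psi+O\big(T^{-2}r^2(1+r^2)\big).
$$
Let $\omega$ be smooth, equal to $1$ on $(-\infty,c_0]$ and to $0$ on $[2c_0,\infty)$. Fourier inversion, with $\omega'\in C_c^\infty$, yields
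$$
\omega(Y)\psi=\omega(Y_0)\psi+\frac1T\omega'(Y_0)\Lambda\psi-\frac i{2T}\omega''(Y_0)Y_1\psi+O(T^{-2}).
$$
The three explicit terms are $O(\hbar^\infty)$, because $\psi$, $\Lambda\psi$ and $Y_1\psi$ are microlocalised in $K_+$.
\end{proof}

\begin{prop}\label{prop:one}
If $u\in\DD_z^+$, $\tilde u\in\DD_z^-$ and $0<t<\delta<\delta_0$, then
$$
\|U(\delta)U_0(-t)Ju-U_0(\delta-t)J\tilde u\|\to\|S_zu-\tilde u\|.
$$
\end{prop}

\begin{proof}
The $T$-derivative of $e^{-iTZ}Pe^{iTQ}Ju$ has norm at most $\|Q\|\,\|(1-P)e^{iTQ}Ju\|$. By Lemma~\ref{lem:prop}, this is $O(T^{-2})$ for $1\le T\le\delta_0/\hbar$. So the values at $T=t/\hbar$ and at a fixed $T_0$ differ by $O(1/T_0)$. Apply Lemma~\ref{lem:profile} at $T_0$ and let $T_0\to\infty$. This gives
$$
U(t)U_0(-t)Ju\rightsquigarrow\Omega_{\rm in}u.
$$
In the same way, with $t'=\delta-t$, we have $U(-t')U_0(t')J\tilde u\rightsquigarrow\Omega_{\rm out}\tilde u$ and $(1-P)U_0(t')J\tilde u\to0$. Since $U(t')$ is unitary on $\operatorname{Ran}P$, the norm in the statement tends to $\|\Omega_{\rm in}u-\Omega_{\rm out}\tilde u\|$. Proposition~\ref{prop:model} concludes the proof.
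\end{proof}

\subsection{Asymptotics of the jump operators}
Let $k\in C_c^\infty(\RR)$, and suppose that both ends of every slide in $\supp k$ lie in the interior of $K$ relative to $\Sigma$. Extend $k(z,s)|v(z)v(\phi_sz)|^{1/2}$ to $\tilde k\in C_c^\infty(\R^{2d}\times\R)$, so that $z,\phi_sz\in K$ whenever $z\in\Sigma$ and $(z,s)\in\supp\tilde k$. For real $\beta\in C_c^\infty(-\delta_0,\delta_0)$ set
\be\label{eq:F}
F(k,\beta)=\frac1{2\pi\hbar}\int\beta(t)U_0(-t)\,R\,U_0(t)\,dt,\qquad R=\int e^{-is\Lambda}\Op(\tilde k(\cdot,s))\,ds.
\ee
The operators $F_j$ of \eqref{eq:Fj} have this form, with $k$ supported near $j$ and $k(j)=1$.

\begin{lem}\label{lem:F}
Let $F=F(k,\beta)$ and $|t|<\delta_0$.

\textup{(a)} $F$ is a finite sum of compactly microlocalised FIOs of order zero. In collar coordinates their canonical transformations are $(z,t)\mapsto(\phi_sz,t)$, with $(z,s)\in\RR$.

\textup{(b)} For typical $z$ and $u\in\DD_z^\pm$,
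$$
FU_0(-t)Ju=\beta(t)U_0(-t)Jk_zu+o(1).
$$
The same holds with $F^*$ and $k_z^*$.

\textup{(c)} If $\psi$ is a packet at $z\in\Sigma_+$ and $j=(z,s)$ is a jump, then $F_j\psi$ is a packet at $\phi_sz$, with norm $\|\psi\|+o(1)$. If $z\in K_+$ and $k$ is supported in $\JJ$, then
$$
FU_0(-t)\psi=\beta(t)\sum_{j=(z,s)}k(j)U_0(-t)F_j\psi+o(1).
$$
\end{lem}

\begin{proof}
(a) The operators $U_0(-t)e^{-is\Lambda}\Op(\tilde k(\cdot,s))U_0(t)$ form a smooth family of FIOs. They quantise $w\mapsto\Phi_{-t}\phi_s\Phi_tw$. Differentiating the family shows that, on the critical set, the $s$ and $t$ derivatives of its phase function are
$$
\mu-\hh(\Phi_tw)\qquad\text{and}\qquad q(\phi_s\Phi_tw)-q(w).
$$
Both vanish exactly when $(z,s)$ is a slide, where $z=\Phi_tw$. Their Jacobian in $(s,t)$ is $\pm v(z)v(\phi_sz)\neq0$. So we may add $s$ and $t$ to the phase variables and obtain a nondegenerate phase with the stated canonical relation. The factor $(2\pi\hbar)^{-1}$ is the normalisation of order zero for two additional variables. The principal symbol is $\beta(t)k(z,s)$ times a factor independent of $k$ and $\beta$.

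(b) We have
$$
U_0(t)FU_0(-t)Ju=\frac1{2\pi}\int\beta(t+\hbar T)\,e^{iTQ}Re^{-iTQ}Ju\,dT.
$$
Integration by parts in $s$ shows that $R\Lambda^2$ and $R^*\Lambda^2$ are bounded. By Lemma~\ref{lem:prop}, the integrand is therefore $O((1+T^2)^{-1})$. By Lemma~\ref{lem:profile}, the integral has profile
$$
r'\mapsto\frac{\beta(t)}{2\pi}\iint e^{iT(f(r')-f(r))}\,\tilde k(\phi_rz,r'-r)\,u(r)\,dr\,dT.
$$
Fourier inversion identifies this with $\beta(t)k_zu$, which lies in $C_c^\infty(\R)$. The adjoint is treated in the same way.

(c) Let $B$ be pseudodifferential, with principal symbol $b_0$. By Lemma~\ref{lem:profile}, its expectation in $U_0(-t)Ju$ tends to $\int b_0(\Phi_{-t}\phi_sz)|u(s)|^2ds$ for $u$ of short support. These limits determine $b_0$ in the collar. Applying this to $F_j^*F_j$ and using (b), we find that its symbol equals $1$ at $z$. This proves the first claim. For the second, $U_0(t)FU_0(-t)-\beta(t)\sum_jk(j)F_j$ is a sum of FIOs whose principal symbols vanish over $z$, by the last sentence of the proof of (a).
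\end{proof}

The next lemma passes from boundary states to coherent states. Let $K_1\subset\Sigma_+$ be a compact subset of the interior of $K$. For an open interval $I\subset(-\delta_0,\delta_0)$, put $C(I)=\{\Phi_{-t}z:z\in K_1,\ t\in I\}$.

\begin{lem}\label{lem:avg}
There are functions $u_z\in\DD_z^+$, for $z\in\Sigma$, such that $f_z$ is injective on $\supp u_z$ and the following hold.

\textup{(a)} For measurable $e\ge0$, we have $\int_\Sigma\int|u_z(s)|^2e(\phi_sz)\,ds\,dL\le\int_{\Sigma_+}e\,d\nu$.

\textup{(b)} Let $X$ be a bounded family of operators. Suppose that
$$
\limsup\|XU_0(-t)Ju_z\|\le\varepsilon(z)
$$
for almost all $z$, all $t\in I$, and all choices of $y$ and $w_\hbar$. Then
$$
\limsup\int_{C(I)}\|X\varphi_w\|^2dw\le|I|\int_\Sigma\varepsilon^2dL.
$$
\end{lem}

\begin{proof}
Choose a real $a\in C_c^\infty(\R^{2d})$ whose support meets $\Sigma$ only in the interior of $K_+$. We require that $b=a^2/|v|$ be at most $1$ on $\Sigma_+$ and equal to $1$ on $K_1$. Choose $\varrho\in C_c^\infty(\R)$ with $\int|\varrho|^2=1$. Take its support so short that no slide $(z,s)$ with $z\in K$ has $0<|s|\le\operatorname{diam}\supp\varrho$, and shorter than $\tau/2$ in case (P). Put $u_z(s)=a(\phi_sz)\varrho(s)$. Then (a) follows from the invariance of $L$.

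For (b), take $\beta\in C_c^\infty(I)$ with $0\le\beta\le1$. Put $A=\Op(a)$ and
$$
G=\frac1{2\pi\hbar}\int\beta(t)U_0(-t)A\,|\hat\varrho|^2(\Lambda)\,AU_0(t)\,dt.
$$
By Egorov's theorem, $G$ has the form \eqref{eq:F}, up to terms of lower order in the amplitude. Only the slides $(z,0)$ contribute, and $k(z,0)=b(z)$. So $G$ is pseudodifferential and compactly microlocalised. As in Lemma~\ref{lem:F}(c), its principal symbol is $\beta(t)b(z)$ in collar coordinates. Consequently
\be\label{eq:tr1}
(2\pi\hbar)^d\Tr XGX^*=\int\beta b\,\|X\varphi_w\|^2dw+o(1).
\ee
On the other hand, we have exactly
\be\label{eq:tr2}
(2\pi\hbar)^d\Tr XGX^*=\frac1{2\pi\hbar}\iint\beta(t)\|XU_0(-t)A\hat\varrho(\Lambda)\varphi_w\|^2dw\,dt.
\ee
In a tubular neighbourhood of $\Sigma$, use the coordinates $z\in\Sigma$ and $y=(\hh(w)-\mu)/\sqrt\hbar$. Then $dw=\sqrt\hbar(1+o(1))\,dL\,dy$. For typical $z$, the density in \eqref{eq:tr2} with respect to $dL\,dy\,dt$ is
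$$
\beta(t)\frac{c(z,y)}{2\pi}\|XU_0(-t)Ju_z\|^2+o(1).
$$
For $X=1$, the pointwise limit has integral $\iint\beta b\,d\nu\,dt$, by \eqref{eq:c}. By \eqref{eq:tr1}, this is also the limit of the whole integral \eqref{eq:tr2}. Scheff\'e's lemma shows that, for $X=1$, the densities converge in $L^1$ and the complement of the tubular neighbourhood contributes $o(1)$.

For general $X$, the densities are at most $\|X\|^2$ times those for $X=1$. Fatou's lemma therefore bounds the upper limit of \eqref{eq:tr2} by $|I|\int\varepsilon^2dL$. Compare with \eqref{eq:tr1} and let $\beta$ increase to $\chi_I$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Part (i) is contained in Proposition~\ref{prop:model}.

(ii) Slides preserve $\nu$, and both rows and columns of $S$ are unit vectors. So the random jump carries $\nu|_{\Sigma_+}$ to $\nu|_{\Sigma_-}$. The chain of successive exit points then preserves the finite measure $\nu|_{\Sigma_+}$. Its flight times are positive and stationary, so their sum diverges almost surely. On the union of the chords, the process is the suspension of this chain, and it preserves $d\nu\,dt=dw$. On the rest of $D$ it coincides almost everywhere with $\Phi$.

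(iii) Consider the uniformly bounded measurable fields of matrices indexed by the exit and entry times on one orbit at one level, with the sign convention of the Introduction in case (P). Since slides preserve $\nu$, they form a von Neumann algebra with finite trace $\int k(z,0)\,d\nu$~\cite{FM}. On $\JJ$, the associated Hilbert norm is that of $L^2(\JJ)$. By Proposition~\ref{prop:model}, $S$ is a contraction in this algebra.

Choose $\sigma_0\in C_c^\infty(\JJ)$ close to $S$, and let $\omega(x)=\min(1,x^{-1/2})$. Truncating singular values at $1$ gives the nearest contraction in the Hilbert norm. Thus $\sigma_0\,\omega(\sigma_0^*\sigma_0)$ is within $2\|\sigma_0-S\|_{L^2}$ of $S$. Now replace $\omega$ by a polynomial that lies between $0$ and $\omega$, and is uniformly close to $\omega$, on the spectrum of $\sigma_0^*\sigma_0$. The result is a contraction in $C_c^\infty(\JJ)$.
\end{proof}

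\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_1\subset\Sigma_+$ be compact and contain the starting points of the jumps in $\supp\sigma$. Choose $K$ with $K_1$ and all the landing points in its interior. Fix $n$ with $\delta=t/n<\delta_0$. Let $F=F(\sigma,\beta)$, where $0\le\beta\le1$ and $\beta=1$ on $[0,\delta]$.

Let $D_1$ be the set of points whose $\Phi$-trajectory stays in $D$ during $[0,\delta]$. Let $D_2\subset D$ be the set of points whose trajectory first meets $\Sigma$ transversally at a time less than $\delta$. These sets are open and disjoint, and they fill $D$ up to a null set. With $P_i=P_{D_i}$, define
$$
V=U_0(\delta)(P_1+FP_2).
$$

\emph{Step 1: $V^n$ is the sum over trajectories.} After a jump in $\supp\sigma$, a trajectory stays in $D$ for a time at least $2\delta_0$. So a trajectory with $\sigma(\gamma)\ne0$ jumps at most once in each time step, and there are boundedly many such trajectories. By Lemma~\ref{lem:F}, $V$ maps a packet in $D_1\cup D_2$ to the sum, weighted by $\sigma$, of its images along these trajectories, up to $o(1)$. Each branch is a local diffeomorphism, so almost every initial point avoids the exceptional null set at every step. Hence
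\be\label{eq:Vn}
V^n\varphi_w=\sum_{\gamma\in\Gamma_t(w)}\sigma(\gamma)\varphi_\gamma+o(1)
\ee
for almost every $w\in D$. By bounded convergence, this also holds in $L^2(D,dw)$.

\emph{Step 2: $V$ is equivalent to a contraction.} Let $m\ge1$. By Lemma~\ref{lem:F}(b) and admissibility,
$$
\limsup\|(F^*F)^mU_0(-t')Ju_z\|\le\|(\sigma_z^*\sigma_z)^mu_z\|\le\|u_z\|
$$
for $|t'|<\delta_0$ and almost every $z$. Outside $C((-\delta_0,\delta_0))$, the vectors $F\varphi_w$ tend to zero in $L^2(dw)$. Lemma~\ref{lem:avg} therefore gives
$$
\limsup\|(F^*F)^m\|_2^2\le2\delta_0\,\nu(\Sigma_+),
$$
a bound independent of $m$. It follows that, for each $\eta>0$, only $o(\hbar^{-d})$ singular values of $F$ exceed $1+\eta$. Since $\|F\|$ and $\|F\|_2$ are bounded, truncating the singular values at $1$ produces a contraction $F'\simeq F$.

The operator $F$ sends packets in $D_2$ to sums of packets outside $\overline D$. By \eqref{eq:PB}, we get $P_1FP_2\simeq0$ and $P_2P_1\simeq0$. Thus
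$$
V\simeq V':=U_0(\delta)\big(P_1+(1-P_1)F'P_2(1-P_1)\big).
$$
This is a contraction of rank $O(\hbar^{-d})$.

\emph{Step 3: the error in one time step.} For $w\in D_1$ we have $(1-P)U_0(t')\varphi_w=O(\hbar^\infty)$ on $0\le t'\le\delta$. Duhamel's formula gives $U(\delta)\varphi_w=U_0(\delta)\varphi_w+o(1)$. Together with \eqref{eq:PB}, this shows that
$$
U(\delta)-V'\simeq XP_2,\qquad\text{where}\quad X=U(\delta)-U_0(\delta)F.
$$
All operators in this equivalence have rank $O(\hbar^{-d})$, so it also holds in the norm $\|\cdot\|_1$.

Put $e(z)=\sum_s|S(z,s)-\sigma(z,s)|^2$, and let $0<t'<\delta$. Proposition~\ref{prop:one} and Lemma~\ref{lem:F}(b) give
$$
\|XU_0(-t')Ju_z\|^2\to\|(S_z-\sigma_z)u_z\|^2=\int|u_z(s)|^2e(\phi_sz)\,ds.
$$
The equality uses the injectivity of $f_z$ on $\supp u_z$. By Lemma~\ref{lem:avg}, the set $C((0,\delta))$ contributes at most $\delta\|S-\sigma\|_{L^2}^2$ to $\limsup\|XP_2\|_2^2$.

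The rest of $D_2$ has volume at most $\delta\,\nu(\Sigma_+\setminus K_1)$. There $F\varphi_w\to0$, so $\|X\varphi_w\|\le1+o(1)$. Finally, $\|P_2\|_2^2\to|D_2|\le\delta\,\nu(\Sigma_+)$. From $\|XP_2\|_1\le\|XP_2\|_2\|P_2\|_2$ we conclude that
$$
\limsup\|U(\delta)-V'\|_1\le\delta M,\qquad M^2:=\nu(\Sigma_+)\big(\|S-\sigma\|_{L^2}^2+\nu(\Sigma_+\setminus K_1)\big).
$$

\emph{Step 4: summing the errors.} Both $U(\delta)$ and $V'$ are contractions. Therefore
$$
\|U(t)-V'^n\|_2^2\le2\|U(t)-V'^n\|_1\le2n\|U(\delta)-V'\|_1.
$$
Since $V'^n\simeq V^n$, equation \eqref{eq:Vn} bounds the upper limit in the theorem by $2tM$. That upper limit does not depend on $K_1$, so we may let $K_1$ exhaust $\Sigma_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:egorov}]
Choose admissible functions $\sigma_n$ converging to $S$ in $L^2$ and almost everywhere. For $w\in D^t$, the packets $\varphi_\gamma$ have distinct centres. So the expectation of $\Op(a)$ in $\sum\sigma_n(\gamma)\varphi_\gamma$ tends to $\sum|\sigma_n(\gamma)|^2a(\gamma(t))$.

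For almost every $w$, we have $\sigma_n(\gamma)\to S(\gamma)$ for all $\gamma\in\Gamma_t(w)$. Also
$$
\sum_\gamma|\sigma_n(\gamma)|^2\le1=\sum_\gamma|S(\gamma)|^2,
$$
because the columns of a contraction have norm at most one. Hence $|\sigma_n(\gamma)|^2\to|S(\gamma)|^2$ in $\ell^1$. The first claim now follows from Theorem~\ref{thm:main} by letting $n\to\infty$.

The Weyl symbols of $A(t)$ are bounded in $L^2$, and $\langle\varphi_w,A(t)\varphi_w\rangle$ is their Gaussian mollification at scale $\sqrt\hbar$. Outside $D$ it tends to zero in $L^1$, by \eqref{eq:PB} for $P$. This gives the weak convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Each exit point has exactly one jump, so $\PP_ta=a\circ\Psi_t$ and there is no recombination. Moreover
$$
\limsup\|A(t)\|_2^2\le\int_D|a|^2=\int_D|a\circ\Psi_t|^2.
$$
So the weak convergence is strong.

(ii) The circle carries two exit points $a_1=(x,p)$ and $a_2=-a_1$, and two entry points $b_1=(-x,p)$ and $b_2=-b_1$. Use the same letters for their times along the orbit. The function $m(x)$ of \eqref{eq:m} is then a constant multiple of $\prod_i\sin\frac{x-b_i}2/\sin\frac{x-a_i}2$. By \eqref{eq:prob}, the probability of jumping from $a_1$ to $b_1$ is the cross-ratio of Euclidean distances
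$$
\frac{|a_1-b_2|\,|a_2-b_1|}{|a_1-a_2|\,|b_1-b_2|}=\frac{p^2}{2\mu}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
(i) Form a directed multigraph. Its vertices are the classes of points of $\Sigma_+\cup\Sigma_-$ related by slides, and its edges are the chords. A broken trajectory gives a directed walk. In a tree, a directed walk is determined by its first and last edges. Since chords and slides preserve null sets, it is enough to arrange that almost no point is an end of a chord in a simple undirected cycle, loops included.

Take a $C^1$-dense sequence $(\eta_i)$ in the real functions of $C_c^\infty(D)$. Let
$$
\tilde q=\sum_i\lambda_i\epsilon_i\eta_i,
$$
where the $\lambda_i$ are independent and uniform on $[-1,1]$. The numbers $\epsilon_i>0$ are small enough for the series to converge in the prescribed neighbourhood. As $\tilde q$ is flat on $\Sigma$, the slides and $\nu$ do not depend on $\lambda$.

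Cover $\RR$ by countably many graphs. A cycle starting at $z$ gives an equation $\Theta_\lambda(z)=z$. Here $\Theta_\lambda$ belongs to a countable family of compositions of slide maps with chord maps or their inverses. Each is defined on an open set of $(z,\lambda)$.

We claim that, for a simple cycle, $\partial_{\lambda_i}\Theta_\lambda(z)\ne0$ for some $i$. Write $q$ and $\Phi$ for the perturbed symbol and flow, and let $\Phi_tz_0$ be one chord of the cycle. Since $d\ge2$, there is $\xi\in\ker dq(z_0)$ that is not parallel to the chord. Choose $\eta\in C_c^\infty(D)$ vanishing on this chord and near the other chords, with Hamiltonian vector field $\beta(t)\,d\Phi_t\xi$ along the chord. Here $\beta$ is a bump function of integral one. Such an $\eta$ exists because $dq(d\Phi_t\xi)=0$.

To first order, perturbing by $\eta$ moves the end of the chord by the projection of $d\Phi_t\xi$ onto $T\Sigma$ along the flow, which is nonzero. The remaining factors of $\Theta_\lambda$ are unchanged local diffeomorphisms. So the first variation of $\Theta_\lambda(z)$ is a nonzero, $C^1$-continuous linear function of $\eta$. This proves the claim.

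Now fix $z$, $\Theta$, $i$ and all the parameters except $\lambda_i$. The solutions of $\Theta_\lambda(z)=z$ with $\partial_{\lambda_i}\Theta_\lambda(z)\neq0$ are isolated. Hence a given $z$ lies on a simple cycle with probability zero. Fubini's theorem proves (i) for almost every $\lambda$.

(ii) We first show that the $\PP_t$-invariant functions in $L^2(D)$ are the functions of $q$. Let $\eta$ be invariant. By stationarity, $\eta$ is almost surely constant along the process, at almost all times, and by truncation we may suppose it bounded. Thus $\eta$ is constant on almost every chord, and so defines a function on $\Sigma_+\cup\Sigma_-$. Since $S\ne0$, it takes equal values at the two ends of almost every jump.

It follows that, for almost all $z$ and $E$, the function $\eta$ has a single value $\eta_z(E)$ on the points of the orbit of $z$ at level $E$. Put $\eta_z(E)=0$ if there are no such points. The map $z\mapsto\eta_z\in L^2(\R)$ is measurable and $\phi$-invariant, so it is almost everywhere constant. The chords fill $D$, and therefore $\eta$ is a function of $q$. The converse is clear.

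The rest is the usual variance argument. We may take $a$ real. Let $\vartheta$ be a real polynomial, and put $b=a-\vartheta(q)$ and $B=P(\Op(a)-\vartheta(Z))P$. Testing on coherent states gives $B\simeq P\Op(b)P$. Put $B(t)=U(t)^*BU(t)$. For $t>0$, Theorem~\ref{thm:egorov} yields
$$
(2\pi\hbar)^d\Tr B(t)B\to\int_Db\,\PP_tb.
$$
The diagonal elements of $B$ in the eigenbasis equal those of $T^{-1}\int_0^TB(t)\,dt$, and $(2\pi\hbar)^dN\to|D|$. Hence
$$
\limsup\frac1N\sum_j|\langle\psi_j,\Op(a)\psi_j\rangle-\vartheta(E_j)|^2\le\frac2{|D|T^2}\int_0^T(T-t)\int_Db\,\PP_tb\,dw\,dt.
$$
By the mean ergodic theorem, the right side tends to $|D|^{-1}\int_D|\bar a(q)-\vartheta(q)|^2$ as $T\to\infty$.

Testing $Z^k$ on coherent states shows that the empirical measure of the $E_j$ converges to the distribution of $q$ on $D$. This distribution is absolutely continuous, since the fixed points of $\Phi$ in $D$ form a null set. The function $\bar a$ is bounded, and continuous off a closed null set. So $N^{-1}\sum|\bar a(E_j)-\vartheta(E_j)|^2$ also tends to $|D|^{-1}\int_D|\bar a(q)-\vartheta(q)|^2$. This number can be made arbitrarily small by the choice of $\vartheta$.
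\end{proof}

\appendix

\section{The Wiener--Hopf operator and its scattering matrix}\label{app}

Here we prove Proposition~\ref{prop:model}. For $u\in C_c^\infty(\{f'<0\})$, non-stationary phase gives $\|(1-\Pi)e^{iTf}u\|=O(T^{-\infty})$ as $T\to+\infty$. Differentiating in $T$, as in Proposition~\ref{prop:one}, shows that $\Omega_{\rm in}$ exists and is isometric. The same argument applies to $\Omega_{\rm out}$.

\subsection*{The resolvent}
For $\Im\zeta>0$ let $\ell=\log(f-\zeta)$, with $\Im\ell\in(-\pi,0)$. Define
$$
\theta_\pm(x)=\exp\Big(\pm\frac1{2\pi i}\int\ell(r)\Big(\frac1{r-x}-\frac r{1+r^2}\Big)dr\Big),\qquad\pm\Im x>0.
$$
The boundary values are smooth and satisfy $\theta_+\theta_-=f-\zeta$.

In case (P), the functions $\theta_\pm$ and their inverses are periodic and bounded. In case (A), $\theta_\pm^2$ is the product of two analytic functions. The first is bounded, with bounded inverse. The second takes values in a sector of opening less than $\pi$. So $|\theta_\pm|^2$ and $|\theta_\pm|^{-2}$ have harmonic majorants, and $\theta_\pm/(x\pm i)$ and $\theta_\pm^{-1}/(x\pm i)$ belong to the Hardy space $H^2$ of the corresponding half-plane.

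In both cases it follows, for $u\in C_c^\infty$, that $\theta_-^{-1}\Pi\theta_+^{-1}u\in\operatorname{Ran}\Pi$ and $\theta_+(1-\Pi)\theta_+^{-1}u\in\ker\Pi$. Therefore
$$
(W-\zeta)^{-1}\Pi u=\theta_-^{-1}\Pi\theta_+^{-1}u.
$$
Off the diagonal, the kernel of this operator is
\be\label{eq:res}
\frac{B(x',x,\zeta)}{2\pi i\Delta(x'-x)(f(x')-\zeta)(f(x)-\zeta)},\qquad B=\theta_+(x')\theta_-(x).
\ee

\subsection*{Boundary values}
Let $x$ and $x'$ range over compact intervals $I$ and $I'$ on which $f'<0$ and $f'>0$, respectively. We have
$$
2\pi i\log B=\int\ell(r)\Big(\frac1{r-x'-i0}-\frac1{r-x+i0}\Big)dr.
$$
On an interval slightly larger than $I'$, replace the first kernel by $f'(r)/(f(r)-f(x')-i0)$. On an interval slightly larger than $I$, replace the second by $f'(r)/(f(r)-f(x)-i0)$.

The remainder is a real kernel that is $O((1+r^2)^{-1})$ and continuous in $(x,x')$. Since $|\Im\ell|\le\pi$, it contributes a bounded amount to $\log|B|$. Its contribution to $\log B$ converges uniformly as $\zeta=E+i\epsilon$ tends to a good level $E$.

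After the substitution $\lambda=f(r)$, both replaced terms take the form
$$
\int\frac{\log(\lambda-\zeta)}{\lambda-\lambda_0-i0}\,d\lambda,
$$
over an interval with $\lambda_0$ in its interior. Moving the contour into the lower half-plane shows that they are continuous in $(\lambda_0,\zeta)$ up to $\Im\zeta=0$.

For large $\zeta$ we have $\ell=\log(-\zeta)+O(1/|\zeta|)$ in $C^1$. Altogether $|B|\le C(1+|\zeta|)$. For good $E$, the function $B(\cdot,\cdot,E+i\epsilon)$ converges uniformly on $I'\times I$ to a continuous function $B_E$.

\subsection*{The scattering matrix}
Let $u$ and $\tilde u$ be smooth and supported in $I$ and $I'$. Then $\langle\Omega_{\rm out}\tilde u,\Omega_{\rm in}u\rangle$ is the limit as $\epsilon\downarrow0$ of
\begin{multline*}
4\epsilon^2\int_0^\infty\!\!\int_0^\infty e^{-2\epsilon(T+T')}\langle\tilde u,e^{iT'f}e^{-i(T+T')W}\Pi e^{iTf}u\rangle\,dT\,dT'\\
=\frac1{2\pi i}\int\Big\langle\tilde u,\frac{2i\epsilon}{f-\bar\zeta}(W-\zeta)^{-1}\Pi\frac{2i\epsilon}{f-\bar\zeta}u\Big\rangle dE,\qquad\zeta=E+i\epsilon.
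\end{multline*}
The equality is Parseval's formula. Write $\delta_\epsilon(\lambda)=\epsilon/(\pi(\lambda^2+\epsilon^2))$. By \eqref{eq:res}, the last expression equals
$$
\iiint\overline{\tilde u(x')}u(x)\,\delta_\epsilon(f(x')-E)\,\delta_\epsilon(f(x)-E)\,\frac{B(x',x,\zeta)}{\Delta(x'-x)}\,dx\,dx'\,dE.
$$
The integrand in $E$ is $O((1+|E|)^{-3})$, so we may pass to the limit. We find that $\Omega_{\rm out}^*\Omega_{\rm in}$ is the operator \eqref{eq:kz} whose entry, for an exit time $s$ and an entry time $s'$ at level $E$, is
\be\label{eq:entry}
\frac{B_E(s',s)}{\Delta(s'-s)\,|f'(s)f'(s')|^{1/2}}.
\ee

To compute it, evaluate $B_E$ at $x=s-\eta$ and $x'=s'+\eta$, where $f>E$, and let $\eta\downarrow0$. Put $\xi=\chi_{\{f<E\}}$ and $\kappa_\eta(r)=(r-x')^{-1}-(r-x)^{-1}$. Since $\ell=\log|f-E|-i\pi\xi$,
$$
B_E(x',x)\sim\eta\,|f'(s)f'(s')|^{\frac12}\exp\Big(-\frac12\int\xi\kappa_\eta+\frac1{2\pi i}\pv\int\kappa_\eta\log|f-E|\Big).
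$$
The function $\xi_0=\chi_{\{\kappa_0<0\}}$ agrees with $\xi$ near $s$ and $s'$. Direct integration and dominated convergence give
$$
\int\xi_0\kappa_\eta=2\log\frac\eta{|s'-s|}+o(1),\qquad\int(\xi-\xi_0)\kappa_\eta\to\int_{\{\kappa_0(f-E)<0\}}|\kappa_0|.
$$
Also $\pv\int_{-1}^1\log|r|\,(r\mp\eta)^{-1}dr\to\pm\pi^2/2$. Hence
$$
\pv\int\kappa_\eta\log|f-E|\to\pv\int\kappa_0\log|f-E|+\pi^2.
$$
The term $\pi^2$ produces a factor $-i$. Thus \eqref{eq:entry} equals $S(\phi_sz,s'-s)$, and $\Omega_{\rm out}^*\Omega_{\rm in}=S_z$.

\subsection*{The sum rules}
Let $E$ be a good level attained by $f$, and put
\be\label{eq:m}
m(x)=\exp\int\xi(r)\Big(\frac1{r-x}-\frac r{1+r^2}\Big)dr.
\ee
This function maps the upper half-plane into itself and extends meromorphically. It has simple zeros at the entry times. It has simple poles at the exit times, say $m(x)\sim c_s/(s-x)$. In the computation above, $\exp(-\int\xi\kappa_\eta)=m(s-\eta)/m(s'+\eta)$. Consequently
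\be\label{eq:prob}
|S(\phi_sz,s'-s)|^2=\frac{c_s}{m'(s')\,\Delta(s'-s)^2}.
\ee

For $y>1$ let $k_y(r)=r/(1+r^2)-r/(y^2+r^2)$. This function is odd, it is positive for $r>0$, and $\int_0^\infty k_y=\log y$. Since $\log|m(iy)|=-\int\xi k_y$, we have
$$
\log\frac{|m(iy)|}y\le-\int_0^\infty\xi k_y,\qquad\log\frac1{y|m(iy)|}\le-\int_0^\infty(1-\xi)k_y.
$$
As $z$ is typical, both $\{f<E\}$ and $\{f>E\}$ have positive lower density in $(0,\infty)$. So both right sides tend to $-\infty$ as $y\to\infty$. Hence the Nevanlinna representations of $m$ and $-1/m$ have no linear term. Differentiating them at $s'$ and at $s$, respectively, gives
$$
m'(s')=\sum_s\frac{c_s}{(s-s')^2},\qquad\frac1{c_s}=\sum_{s'}\frac1{m'(s')(s-s')^2}.
$$
In case (A), these identities and \eqref{eq:prob} say that the rows and columns of $S$ are unit vectors. In case (P), $m$ is periodic, and the same conclusion follows from $\sum_n(x+n\tau)^{-2}=\Delta(x)^{-2}$.

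Finally, if $u$ is supported in $I$, the sum rule gives $\|\Omega_{\rm out}^*\Omega_{\rm in}u\|=\|S_zu\|=\|u\|$. So $\Omega_{\rm in}u$ lies in the range of $\Omega_{\rm out}$. Such $u$ span a dense subspace of the functions supported in $\{f'<0\}$. Therefore $\Omega_{\rm in}=\Omega_{\rm out}S_z$. \qed

\begin{thebibliography}{99}
\bibitem{CFL} F.~D.~Cunden, P.~Facchi and M.~Ligab\`o, \emph{The semiclassical limit of a quantum Zeno dynamics}, arXiv:2302.02673.
\bibitem{CLS} F.~D.~Cunden, M.~Ligab\`o and M.~C.~Susca, \emph{Truncated quantum observables and their semiclassical limit}, arXiv:2404.15863.
\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{FL} P.~Facchi and M.~Ligab\`o, \emph{Quantum Zeno effect and dynamics}, J. Math. Phys. 51 (2010), 022103.
\bibitem{FM} J.~Feldman and C.~C.~Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras II}, Trans. Amer. Math. Soc. 234 (1977), 325--359.
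\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Semi-Classical Analysis}, International Press, 2013.
\bibitem{HU} G.~Hern\'andez-Due\~nas and A.~Uribe, \emph{Algebras of semiclassical pseudodifferential operators associated with Zoll-type domains in cotangent bundles}, J. Funct. Anal. 268 (2015); arXiv:1105.5471.
\bibitem{JSS} D.~Jakobson, Yu.~Safarov and A.~Strohmaier, with an appendix by Y.~Colin de Verdi\`ere, \emph{The semiclassical theory of discontinuous systems and ray-splitting billiards}, Amer. J. Math. 137 (2015); arXiv:1301.6783.
\bibitem{K} A.~Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Math. USSR-Izv. 7 (1973), 535--571.
\bibitem{Ke} S.~Kerov, \emph{Interlacing measures}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 35--83.
\bibitem{MS} B.~Misra and E.~C.~G.~Sudarshan, \emph{The Zeno's paradox in quantum theory}, J. Math. Phys. 18 (1977), 756--763.
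\bibitem{PU} T.~Paul and A.~Uribe, \emph{On the pointwise behavior of semi-classical measures}, Comm. Math. Phys. 175 (1996), 229--258.
\bibitem{R} J.-M.~Raimond \emph{et al.}, \emph{Quantum Zeno dynamics of a field in a cavity}, Phys. Rev. A 86 (2012), 032120; arXiv:1207.6499.
\bibitem{Ro} M.~Rosenblum, \emph{A concrete spectral theory for self-adjoint Toeplitz operators}, Amer. J. Math. 87 (1965), 709--718.
\bibitem{SY1} A.~V.~Sobolev and D.~Yafaev, \emph{On spectral analysis of self-adjoint Toeplitz operators}, arXiv:1906.07075.
\bibitem{SY2} A.~V.~Sobolev and D.~Yafaev, \emph{Multichannel scattering theory for Toeplitz operators with piecewise continuous symbols}, arXiv:1906.09415.
\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
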